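\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Dynamics on the universal hyperk\"{a}hler family]
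{Ergodicity and a positive Lyapunov exponent for the universal family of irreducible holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the monodromy group acts ergodically on the universal family of marked irreducible holomorphic symplectic manifolds with $b_2\geq 5$, and on all its fiber powers. The flow which moves the Ricci-flat metric of a pointed manifold along a geodesic of the K\"{a}hler cone is mixing, and it has a positive Lyapunov exponent along the fibers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact K\"{a}hler manifold $X$ is called {\em irreducible holomorphic symplectic} if it is simply connected and its holomorphic $2$-forms are the multiples of one symplectic form $\sigma$. Write $2n$ for its dimension and $b$ for its second Betti number. The group $H^2(X,\ZZ)$ carries the Beauville-Bogomolov-Fujiki pairing, of signature $(3,b-3)$, and $X$ carries a probability measure $\mu$ proportional to $(\sigma\wedge\bar\sigma)^n$. {\em We assume throughout that $b\geq 5$.} This covers $K3$ surfaces and all other known deformation types.

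Fix a lattice $\Lambda$ and a connected component $\fM$ of the moduli space of such manifolds marked by $\Lambda$. Markman \cite[Theorem 1.1]{markman} constructed a universal family $\pi:\X\rightarrow\fM$. He showed that it is unique, and that an automorphism of a fiber which acts trivially on $H^2$ extends to the whole family. Let $\Gamma\subset O(\Lambda)$ be the monodromy group, that is, the stabilizer of $\fM$. By uniqueness, each element of $\Gamma$ lifts to an automorphism of $\X$. The lifts form a finite extension $\tG$ of $\Gamma$. Its orbits on the $k$-th fiber power $\X^k$ of $\X$ over $\fM$ are the isomorphism classes of pointed manifolds $(X,x_1,\dots,x_k)$.

Verbitsky \cite{verbitsky-ergodic} discovered that $\Gamma$ acts ergodically on $\fM$. Up to a null set $\fM$ is a homogeneous space, so that Moore's theorem applies. The total space $\X$ is not homogeneous, and its very general fiber has only finitely many automorphisms. Our first result is that ergodicity holds there nevertheless.

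\begin{thm}\label{thm-ergodic}
For every $k\geq 1$, every finite index subgroup of $\tG$ acts ergodically on $\X^k$ with respect to the Lebesgue measure class.
\end{thm}

Thus a measurable biholomorphic invariant of $(X,x_1,\dots,x_k)$ is constant almost everywhere.

The other results concern Ricci-flat metrics. Almost every fiber $X$ has $\Pic(X)=0$, and then its K\"{a}hler classes of square $1$ form a hyperbolic space. A geodesic in this space has the form $\cosh(t)e_1+\sinh(t)e_4$, where $e_1$, $e_4$ are orthogonal classes of squares $1$, $-1$. Let $\omega_t$ be the Ricci-flat K\"{a}hler form in this class. The isomorphism classes of tuples $(X,e_1,e_4,x_1,\dots,x_k)$ carry a natural probability measure (section \ref{sec-frames}). The {\em K\"{a}hler flow} moves $(e_1,e_4)$ along the geodesic and keeps $X$ and the points fixed.

\begin{thm}\label{thm-mixing}
The K\"{a}hler flow is mixing, for every $k$.
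\end{thm}

In particular, for almost every tuple the pointed Ricci-flat manifolds $(X,\omega_t,x_1,\dots,x_k)$ equidistribute in their moduli space.

\begin{thm}\label{thm-exponent}
There is a constant $\lambda$ with $0<\lambda\leq 1/2$, depending only on $\fM$, such that for almost every $(X,e_1,e_4,x)$ the largest and smallest eigenvalues of $\omega_t$ with respect to $\omega_0$ at $x$ are $e^{\pm 2\lambda t+o(t)}$, as $t\rightarrow\infty$. For $K3$ surfaces, $\lambda<1/2$.
\end{thm}

So on the universal $K3$ surface the flow is non-uniformly hyperbolic along the fibers, with respect to volume.

\begin{cor}\label{cor-currents}
For almost every $(X,e_1,e_4)$, every closed positive current in the nef class $e_1+e_4$ has full support. If $X$ is a $K3$ surface, the current is also singular with respect to $\mu$.
\end{cor}

Theorems \ref{thm-ergodic} and \ref{thm-mixing} are proved in section \ref{sec-ergodicity}, and the other two statements in section \ref{sec-exponent}.

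Here is an outline of the argument. A dense set of fibers have two Lagrangian fibrations and a large automorphism group (Lemma \ref{lem-special}). These fibers form a null set, so they say nothing about a measurable invariant until we know that it is continuous in moduli. We obtain continuity from twistor lines. The twistor line of $\omega_T$, in the limit $T\rightarrow\infty$, crosses a fixed distance in $\fM$ during a rotation by an angle of order $e^{-T}$. An invariant function hardly changes under so small a rotation. On the other hand, the velocity of the twistor trivialization is bounded in $L^1$ independently of $T$, because $e^{-T}\omega_T$ is a positive form of bounded mass (Lemma \ref{lem-velocity}). This proves Theorem \ref{thm-ergodic}.

For Theorem \ref{thm-exponent} we need such a bound for tangent directions as well, and here only a weak $L^1$ estimate is available. We show that most twistor sections stay in a small ball over a disc of fixed size (Lemma \ref{lem-sections}). Along these sections the derivative is holomorphic, and the weak estimate suffices. If $\lambda$ were zero, we would get a continuous invariant family of measures on the projectivized tangent bundles. The special fibers admit no such measure.

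The closest earlier results concern a single manifold. Amerik and Verbitsky \cite{AV-parabolic}, extending work of Cantat on surfaces, proved that two parabolic automorphisms with distinct Lagrangian fibrations generate an ergodic group. Cantat and Dujardin proved that on surfaces random products in such groups have a positive exponent (see \cite{CD}). We follow them in combining parabolic automorphisms with the invariance principle. Section \ref{sec-special} depends on the SYZ theorem \cite{EM,openai} and on a theorem of Amerik and Cantat \cite{AC}.

The flow on the base has been used to count special Lagrangian fibrations \cite{filip} and to prove uniqueness of the currents in Corollary \ref{cor-currents} \cite{SSV}. Such currents need not have full support for special $X$ \cite{FT-gaps}. Our limits of twistor lines are analogues of Verbitsky's degenerate twistor lines \cite{verbitsky-degenerate}. The continuity argument is modeled on the Mautner phenomenon, and is related to the continuity of holonomy invariant sections in \cite{ASV}. The upper bounds for $\lambda$ adapt an argument of Filip and Tosatti \cite{FT-kummer}.

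\section{Frames and twistor lines}\label{sec-frames}

We identify $H^2(X_m,\ZZ)$ with $\Lambda$, for $m\in\fM$, and use the global Torelli theorem in the following form \cite{huybrechts,verbitsky-torelli}, \cite[Theorems 1.3 and 2.2]{markman-survey}. The period map is a local isomorphism from $\fM$ onto the period domain. Two points with the same period and a common K\"{a}hler class coincide. The group $\Gamma$ has finite index in $O(\Lambda)$. If $\Pic(X_m)=0$, then the K\"{a}hler cone is the positive cone, so $m$ is the only point with its period.

A {\em frame} is an orthogonal basis $e=(e_1,\dots,e_b)$ of $\Lambda_\RR$ with $(e_i,e_i)=1$ for $i\leq 3$ and $(e_i,e_i)=-1$ for $i>3$. It is {\em K\"{a}hler} if $e_1$ is a K\"{a}hler class at some point $m(e)\in\fM$ with period $e_2+ie_3$. Fix a connected component $\FF$ of the space of frames which contains a K\"{a}hler frame. Its K\"{a}hler frames form an open subset $\FF^+$, and $m:\FF^+\rightarrow\fM$ is a surjective submersion. The orientation of $(e_1,e_2,e_3)$ is the same for all K\"{a}hler frames, since $\fM$ is connected. Hence $\FF^+$ contains the conull set $\FF^\circ$ of frames with $(e_2+ie_3)^\perp\cap\Lambda=0$. Call $e$ {\em generic} if $e_3^\perp\cap\Lambda=0$.

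For $e\in\FF^+$ put $X_e:=X_{m(e)}$, and let $g_e$ be the Ricci-flat metric in the class $e_1$. The harmonic representatives $\omega$, ${\rm Re}\,\sigma$, ${\rm Im}\,\sigma$ of $e_1,e_2,e_3$ form a hyperk\"{a}hler triple. Rotating the triple shows that $\FF^+$ is $SO(3)$-invariant. For $j>3$ let $\alpha_j$ be the harmonic representative of $e_j$, and put $\alpha:=\alpha_4$.

The group $G:=SO_0(3,b-3)$ acts simply transitively on $\FF$ from the right. Let $H\cong SO_0(1,b-3)$ be the subgroup fixing $e_2$ and $e_3$, let $SO(2)$ rotate these two vectors, and put $K:=SO(2)\times SO(b-3)$. For $e\in\FF^\circ$ the fiber of $m$ through $e$ is its orbit under $SO(2)\times H$. Let $A$ and $S$ generate the hyperbolic rotations of the planes $(e_1,e_4)$ and $(e_2,e_4)$. Let $R$ generate the rotation of the plane $(e_1,e_2)$ with $\dot{e}_2=e_1$. Put $a_t:=\exp(tA)$ and $r_\theta:=\exp(\theta R)$. Then ${\rm Ad}(a_t)R=\cosh(t)R+\sinh(t)S$. Therefore
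\begin{equation}\label{eq-limit}
u_s^T:=a_Tr_\theta a_{-T}\longrightarrow u_s:=\exp(s(R+S))
\quad\mbox{as } T\rightarrow\infty,\quad\mbox{where }\theta:=2se^{-T}.
\end{equation}
We keep this relation between $\theta$, $s$ and $T$. The elements $a_t$ and $r_\theta$ fix $e_3$, so they preserve the set of generic frames.

Let $\W_k\rightarrow\FF^+$ be the pullback of $\X^k$. Let $\tG_0\subset\tG$ be the inverse image of $SO_0(\Lambda_\RR)$. Its image is a lattice. So Haar measure and the measures $\mu^k$ define a probability measure $\nu$ on $\Y_k:=\tG_0\backslash\W_k$. The group $SO(2)\times H$ acts over $\FF^\circ$ by $(e,x)h=(eh,x)$ and preserves $\nu$. The K\"{a}hler flow, with its measure, is the factor of the flow $a_t$ on $(\Y_k,\nu)$ obtained by remembering only $(X,e_1,e_4,x)$.

The letters $C$ and $c$ denote positive constants, which may change from line to line.

\begin{lem}\label{lem-lifts}
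Every $Z\in{\rm Lie}(G)$, viewed as a vector field on $\FF^+$, has a unique lift $\hat{Z}$ to $\W_1$ for which the Lie derivatives of $\omega$ and $\sigma$ are harmonic on the fibers. The lift is smooth, linear in $Z$ and $\tG_0$-invariant, and it preserves $\mu$. We have $\Lie_{\hat{R}}g=0$. If $Z$ generates the hyperbolic rotation of $(e_i,e_j)$, with $i\leq 3<j$, then $|\Lie_{\hat{Z}}g|\leq C|\alpha_j|$ pointwise.
\end{lem}

\begin{proof}
If $v$ is the difference of two such lifts, then $d\iota_v\sigma$ is exact and harmonic. So $\iota_v\sigma$ is a holomorphic $1$-form, and $v=0$.

It suffices to prove existence for a basis. For $Z\in\mathfrak{so}(b-3)$ the triple does not change. For $Z\in\mathfrak{so}(3)$, rotate the triple on the fixed Riemannian manifold. For the hyperbolic rotation of $(e_i,e_j)$, fix the $i$-th complex structure and the other two forms, and vary the Ricci-flat K\"{a}hler form. Its volume form is constant, so its derivative is closed and primitive of type $(1,1)$, hence equal to $\alpha_j$. Local universality of $\X$ turns each of these deformations into a lift.

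The bound follows because the metric is an algebraic function of the triple. In a local trivialization the vertical part $v$ of $\hat{Z}$ is determined by $\bar\partial\iota_v\sigma$, which depends smoothly on $e$. So $\hat{Z}$ is smooth.
\end{proof}

The flow $\tau_\theta:X_e\rightarrow X_{er_\theta}$ of $\hat{R}$ is the usual smooth trivialization of the twistor family. It acts diagonally on $\W_k$ and preserves the measure.

For $e\in\FF^\circ$ let $g_t$, $\omega_t$, $\alpha_t$ be the metric and the forms $\omega$, $\alpha$ on $X_e$ attached to $ea_t$. Then $\partial_t\omega_t=\alpha_t$, and $\partial_t\alpha_t$ is cohomologous to $\omega_t$. Differentiating $\tr_{\omega_t}\alpha_t=0$ gives
\begin{equation}\label{eq-potential}
\partial_t\alpha_t=\omega_t+i\partial\bar\partial\psi_t,\qquad
\tr_{\omega_t}(i\partial\bar\partial\psi_t)=|\alpha_t|^2-2n.
\end{equation}
In particular $\int|\alpha|^2d\mu=2n$. The second equation defines $\psi$, up to a constant, for every K\"{a}hler frame. The Fujiki relation gives
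\begin{equation}\label{eq-trace}
\int\tr_{\omega_{t'}}\omega_t\,d\mu=2n\cosh(t-t').
\end{equation}

We will work in the following {\em local setting}. Let $U\subset\fM$ be a small coordinate ball, with a smooth trivialization of $\X|_U$ and a smooth metric on $\X|_U$ which is K\"{a}hler on the fibers. We call it the background metric. Let $B$ be a $K$-invariant relatively compact open subset of $m^{-1}(U)$. The sets $m(B)$ cover $\fM$. For $e\in B$, $T\geq 0$ and small $s$, the frames $eu_s^T$ lie in a fixed compact set $B'\subset m^{-1}(U)$. If $e$ is generic, then $m(ea_Tr_\theta)=m(eu_s^T)$. Fix also a Euclidean norm on $\Lambda_\RR$.

\begin{lem}\label{lem-velocity}
Let $e$ be any K\"{a}hler frame with $m(e)\in m(B')$. Let $v$ be the vertical part of $\hat{R}$ along $X_e$ in the given trivialization. Then, in the background metric,
\[
\|v\|_{L^1}+\|\bar\partial v^{1,0}\|_{L^1}\leq C|e_1|.
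\]
\end{lem}

\begin{proof}
The form $\sigma$ depends smoothly on the pair $(m(e),e_2+ie_3)$. This pair lies in a compact set and moves with speed $O(|e_1|)$. So the derivative $\dot\sigma$ in the trivialization is bounded by $C|e_1|$. The equation $\Lie_{\hat{R}}\sigma=\omega$ gives
\[
\bar\partial\iota_v\sigma=\omega-\dot\sigma^{1,1}.
\]
The form $\omega$ is positive. Its $L^1$ norm is thus bounded by a multiple of its degree with respect to the background K\"{a}hler form, which is at most $C|e_1|$. Since $H^{1,0}=0$, the operator $\bar\partial$ on $(1,0)$-forms has a left inverse, given by $\bar\partial^*$ and the Green operator. Its kernel is $O(\dist^{1-4n})$, uniformly over $m(B')$. Hence it is bounded on $L^1$.
\end{proof}

\begin{lem}\label{lem-continuity}
Let ${\mathcal E}$ be $\X^k$ or the bundle $\PP(T_\pi)$ of complex lines tangent to the fibers. Let $\beta_m$ be a measurable family of positive measures of mass at most $1$ on the fibers of ${\mathcal E}\rightarrow\fM$. Assume that in every local setting, for every smooth function $\varphi$ on ${\mathcal E}|_U$ and every $\eps>0$, there is $s_0>0$ such that $F(e):=\beta_{m(e)}(\varphi)$ satisfies
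\[
\int_K|F(e\kappa u_s)-F(e)|\,d\kappa\leq\eps
\]
for each $s\in[0,s_0]$ and almost every $e\in B$. Then $\beta$ agrees almost everywhere with a weakly continuous family.
\end{lem}

\begin{proof}
The conjugates of $R+S$ under $K$ span the complement $\RR^2\otimes\RR^{1,b-3}$ of ${\rm Lie}(SO(2)\times H)$, which generates ${\rm Lie}(G)$. So for some $j$ the analytic map
\[
(K\times\RR)^j\rightarrow G,\qquad (\kappa_i,s_i)\mapsto\kappa_1u_{s_1}\cdots\kappa_ju_{s_j},
\]
is a submersion at one point, and hence almost everywhere. The image $q$ of the uniform probability measure on $(K\times[0,s_0])^j$ is thus absolutely continuous, for every $s_0$. The function $\int F(eh)\,dq(h)$ is therefore continuous. If $s_0$ is small, it differs from $F$ by at most $j\eps$ almost everywhere on a given compact subset of $B$. Letting $\eps\rightarrow 0$, we see that $F$ has a continuous representative. So does $\beta_m(\varphi)$, since $m$ is a submersion. Apply this to a countable dense set of functions $\varphi$.
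\end{proof}

The continuous family is unique. So it is invariant under every element of $\tG$ which preserves $\beta$ almost everywhere.

\section{Fibers with two Lagrangian fibrations}\label{sec-special}

We need three known results.
\begin{enumerate}
\item There are a subset $\Delta\subset\Lambda$ and an integer $M$, with $-M\leq(\delta,\delta)<0$ for $\delta\in\Delta$, such that the K\"{a}hler cone of every $X_m$ is a connected component of the complement in the positive cone of the walls $\delta^\perp$, $\delta\in\Delta\cap\Pic(X_m)$ \cite{AV-curves,AV-orbits}.
\item A multiple of a non-zero nef isotropic class in $\Pic(X_m)$ defines a Lagrangian fibration \cite[Theorem 1.2]{EM}; see also \cite{openai}.
\item Suppose that an automorphism of a projective $X_m$ preserves a Lagrangian fibration and acts on $H^2$ by a non-trivial unipotent map. Then a power of it acts by translations on the smooth fibers. In local flat real coordinates on these tori it has the form $(y,w)\mapsto(y,w+{\bf t}(y))$, with $y$ in the base and $w\in\RR^{2n}/\ZZ^{2n}$. The real analytic map ${\bf t}$ has rank $2n$ almost everywhere \cite{AC}.
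\end{enumerate}
The device of avoiding $\Delta$ by a choice of the Picard lattice comes from \cite{AV-construction}.

\begin{lem}\label{lem-two-fibrations}
For a dense set of $m\in\fM$, the manifold $X_m$ is projective and has two Lagrangian fibrations with non-proportional classes, each preserved by an automorphism as in (3).
\end{lem}

\begin{proof}
Let $U\subset\fM$ be open and non-empty. Choose an odd prime $p>M$ not dividing the discriminant of $\Lambda$. As $b\geq 5$, the space $\Lambda/p\Lambda$ contains a totally isotropic plane, and its isotropic vectors lift to $\Lambda\otimes\ZZ_p$. The quadric of isotropic lines has a rational point by Meyer's theorem, so it satisfies weak approximation. We can therefore find primitive isotropic $\ell,\ell'\in\Lambda$ which span a totally isotropic plane modulo $p$, and whose lines are close to two distinct real isotropic lines of type $(1,1)$ at a point of $U$.

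The saturation $\Sigma$ of $\ZZ\ell+\ZZ\ell'$ has signature $(1,1)$. Its pairing is divisible by $p$, so $\Sigma\cap\Delta$ is empty. If the approximation is close enough, $U$ contains points with period orthogonal to $\Sigma$. A very general such point $m_0$ has Picard lattice $\Sigma$, and its K\"{a}hler cone is the positive cone. After changing signs we may assume that $\ell$ and $\ell'$ lie in the closure of this cone.

Let $i$ be the index of $\Sigma\oplus\Sigma^\perp$ in $\Lambda$. The lattice $\Sigma^\perp$ has signature $(2,b-4)$. Choose a primitive $v\in\Sigma^\perp$ with $(v,v)<-Mi^2$, whose line is close to a negative line orthogonal to the period of $m_0$. There is then $m\in U$, close to $m_0$, with $\Pic(X_m)_\QQ=\Sigma_\QQ\oplus\QQ v$. The manifold $X_m$ is projective by \cite{huybrechts}. A class in $\Pic(X_m)$ orthogonal to $\ell$ has the form $a\ell+a'v$ with $ia'\in\ZZ$. Its square is zero or less than $-M$, so it is not in $\Delta$.

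If $x$ lies in the positive cone and on a wall $\delta^\perp$, the reverse Cauchy-Schwarz inequality for $x$ and the projection of $\ell$ to $\delta^\perp$ gives
\[
(x,x)(\delta,\ell)^2\leq|(\delta,\delta)|\,(x,\ell)^2.
\]
Hence no wall of $X_m$ meets the convex subcone ${\mathcal C}$ of the positive cone defined by $(x,x)>M(x,\ell)^2$. This cone contains $\ell'+a\ell$, for a large $a$ independent of $m$. That class is K\"{a}hler at $m_0$, hence at $m$. So ${\mathcal C}$ consists of K\"{a}hler classes. Thus $\ell$ is nef and defines a Lagrangian fibration. The unipotent isometry
\[
x\mapsto x+(x,\ell)v-(x,v)\ell-\tfrac12(v,v)(x,\ell)\ell
\]
fixes $\ell$ and the period, and it preserves ${\mathcal C}$. A power of it lies in $\Gamma$. By the Torelli theorem this power is induced by an automorphism. The same argument applies to $\ell'$.
\end{proof}

\begin{lem}\label{lem-special}
Let $X$ be as in Lemma \ref{lem-two-fibrations}, and consider a finite index subgroup of ${\rm Aut}(X)$.
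\begin{enumerate}
\item It acts ergodically on $(X^k,\mu^k)$, for every $k$.
\item It preserves no probability measure on $\PP(TX)$ which projects to $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f,f'$ be the fibrations. The subgroup contains a translation automorphism for each of them. Since $(\ell+\ell')^{2n}>0$, the map $(f,f')$ is a local isomorphism on a dense Zariski open subset $X^\circ$.

(1) As ${\bf t}$ has maximal rank, for almost all $(y_1,\dots,y_k)$ the vector $({\bf t}(y_1),\dots,{\bf t}(y_k))$ generates a dense subgroup of the product of the $k$ tori. So an invariant function on $X^k$ factors almost everywhere through $f^k$, and likewise through $f'^k$. It is then locally constant almost everywhere on the connected set $(X^\circ)^k$.

(2) The derivative of the $j$-th iterate is $(\xi,\xi')\mapsto(\xi,\xi'+j\,d{\bf t}(\xi))$. So over almost every point the iterates of any tangent line approach $\ker df$. By Poincar\'{e} recurrence, an invariant measure which projects to $\mu$ is carried by the lines in $\ker df$. It is also carried by the lines in $\ker df'$. Over $X^\circ$ no line lies in both.
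\end{proof}

\section{Ergodicity of the universal family}\label{sec-ergodicity}

\begin{proof}[{\bf Proof of Theorem \ref{thm-ergodic}}]
Let $f:\X^k\rightarrow[0,1]$ be a Borel function invariant under a finite index subgroup $\Gamma'$ of $\tG_0$. Put
\[
E_\theta(e):=\|f\circ\tau_\theta-f\|_{L^1(X_e^k)}.
\]
The flow $\tau$ preserves a finite measure on $\Gamma'\backslash\W_k$, so it is strongly continuous on $L^1$. Thus $\int_{\Gamma'\backslash\FF}E_\theta\rightarrow 0$ as $\theta\rightarrow 0$.

Take a local setting and a smooth function $\varphi$ on $\X^k|_U$, and put $F(e):=\int_{X_e^k}\varphi f\,d\mu^k$. Let $e\in B$ be generic and let $s\geq 0$ be small. The path $ea_Tr_\vartheta$, $0\leq\vartheta\leq\theta=2se^{-T}$, lies over $m(B')$. Its first vector has norm at most $Ce^T$. Since $\tau$ preserves $\mu$, integration of Lemma \ref{lem-velocity} along this path gives
\[
\|\varphi\circ\tau_\theta-\varphi\|_{L^1(X^k_{ea_T})}\leq Ce^T\theta=2Cs.
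\]
Consequently
\[
|F(eu_s^T)-F(e)|\leq Cs+CE_\theta(ea_T),
\]
with $C$ independent of $T$. Fix $s$ and let $T\rightarrow\infty$. The last term tends to zero in $L^1(B)$, because $a_T$ preserves the measure on $\Gamma'\backslash\FF$. Also $F(eu_s^T)\rightarrow F(eu_s)$ in $L^1(B)$, by (\ref{eq-limit}). So $|F(eu_s)-F(e)|\leq Cs$ almost everywhere on $B$.

By Lemma \ref{lem-continuity}, the family $f\mu^k$ agrees almost everywhere with a weakly continuous $\Gamma'$-invariant family $\beta_m$. By continuity $\beta_m\leq\mu^k$ for all $m$. By Lemma \ref{lem-special}(1), $\beta_m$ is a multiple of $\mu^k$ for a dense set of $m$, and hence for all $m$. Thus $f$ is almost everywhere the pullback of an invariant function on $\fM$. Such a function is constant almost everywhere, by Moore's theorem \cite[Chapter 2]{zimmer}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-mixing}}]
The group $H$ is simple and non-compact, as $b\geq 5$. By the Howe-Moore theorem \cite[Chapter 2]{zimmer}, it suffices to show that $H$ is ergodic on $\Y_k$. Let $f$ be a bounded $H$-invariant function. By Fourier expansion we may assume that $SO(2)$ acts on it through a character. The function $f(e,x)\overline{f(e,x')}$ on $\Y_{2k}$ is then invariant under $SO(2)\times H$. It descends to $\X^{2k}$, so it is constant by Theorem \ref{thm-ergodic}. Hence $f$ depends only on $e$, and it is constant by Moore's theorem.
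\end{proof}

\section{Regular points of Ricci-flat metrics}\label{sec-regular}

Along a typical geodesic the metrics $g_t$ come arbitrarily close to singular and to collapsed limits. We show that they degenerate slowly near a typical point. Put $d:=4n$ and $D(e):=1+{\rm diam}(g_e)$. All the metrics $g_e$ have the same volume. The heat kernel estimates of \cite{LY} give, for functions $\phi$ of mean zero,
\begin{equation}\label{eq-green}
\|\phi\|_{L^1}+D\|\nabla\phi\|_{L^1}\leq CD^2\|\tr_\omega(i\partial\bar\partial\phi)\|_{L^1}.
\end{equation}
We measure distances between frames in the symmetric space of positive definite three dimensional subspaces of $\Lambda_\RR$.

\begin{lem}\label{lem-diameter}
\begin{enumerate}
\item $D(e')\leq C\exp(C\dist(e,e'))D(e)$, for all $e,e'\in\FF^+$.
\item For $e\in B\cap\FF^\circ$, $t\geq 0$ and $Q\geq 1$, the set of $\kappa\in K$ with $D(e\kappa a_t)>Q$ has measure at most $CQ^{-c}$.
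\end{enumerate}
\end{lem}

\begin{proof}
(1) The mean distance $\bar{D}$ between two points is comparable to $D$, by the Bishop-Gromov inequality. Under a volume preserving variation $\dot{g}$, its derivative is at most $CD\|\dot{g}\|_{L^1}$, by the segment inequality \cite[Theorem 2.11]{CC-rigidity}. By Lemma \ref{lem-lifts}, the locally Lipschitz function $\log\bar{D}$ thus has bounded gradient on the image of $\FF^+$ in the symmetric space. The complement of this open set lies in the countable union of the codimension $3$ submanifolds of subspaces orthogonal to a non-zero vector of $\Lambda$. So a geodesic segment can be perturbed to avoid the complement.

(2) This is a standard case of quantitative non-divergence. Each frame defines the Euclidean norm for which it is orthonormal. Cover the sphere of geodesic directions by finitely many patches, each parametrized by a ball in the expanding horospherical subgroup of $H$. In a representation of $H$, the orbit of a non-zero vector under such a ball does not lie in the contracted subspace \cite[Section 5]{shah}. So the supremum over a patch of the norm at time $t$ of a non-zero element of $\bigwedge^j\Lambda$ is bounded below, uniformly in $e\in B$ and $t\geq 0$. By \cite[Theorem 5.2]{KM}, the lattice $\Lambda$ has a non-zero vector of norm less than $\eps$ only for a set of $\kappa$ of measure at most $C\eps^c$. For the other $\kappa$, reduction theory places $e\kappa a_t$ within distance $C(1+|\log\eps|)$ of a fixed orbit of $\tG_0$. Now apply (1).
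\end{proof}

Let $b(x,r)$ be the ratio of the volume of the ball $B(x,r)$ to that of the Euclidean ball of radius $r$. It is at most $1$ and non-increasing in $r$. We use the smoothed version
\[
\Theta_\rho(x):=c_d\,\rho^{-d}\int\Big(1-\frac{\dist(x,y)}{\rho}\Big)_+d\vol(y),
\]
where $c_d$ is chosen so that the Euclidean value is $1$. It is a weighted average of the $b(x,r)$, $r\leq\rho$. It is non-increasing in $\rho$ and $C/\rho$-Lipschitz in $x$. By Anderson's theorem \cite{anderson}, there is $\eps_0>0$ such that $\Theta_\rho(x)\geq 1-\eps_0$ implies that $B(x,c\rho)$ has harmonic coordinates in which the rescaled metric $\rho^{-2}g$ has uniform bounds of all orders.

\begin{lem}\label{lem-local}
View $\Theta_\rho$ as a locally Lipschitz function on $\W_1$, and let $Z$ be $A$ or $S$.
\begin{enumerate}
\item $\|\hat{Z}\Theta_\rho\|_{L^2(X_e)}\leq C$.
\item There is an integer $N\geq 1$ such that, if $\rho$ is small, $D(e)\leq\rho^{-2}$ and $\Theta_\rho(x)\geq 1-\eps_0$, then at $x$
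\[
|\alpha|+|\nabla\alpha|+|\nabla\psi|+|\hat{Z}\Theta_\rho|\leq\rho^{-N}.
\]
\end{enumerate}
Here derivatives of $\Theta_\rho$ are taken almost everywhere along integral curves.
\end{lem}

\begin{proof}
By Lemma \ref{lem-lifts}, the derivative of $\dist(x,y)$ is bounded by the integral of $C|\alpha|$ along a minimizing geodesic. Integrate over $y$ in polar coordinates at $x$. The volume density divided by $r^{d-1}$ is non-increasing along each ray, so we get
\[
|\hat{Z}\Theta_\rho|(x)\leq\frac{C}{\rho}\int_{B(x,\rho)}|\alpha|(y)\,\dist(x,y)^{1-d}\,d\vol(y).
\]
The kernel on the right is symmetric and has bounded integral in $y$. This proves (1).

Interior elliptic estimates on $B(x,c\rho)$ bound the harmonic form $\alpha$ and its derivatives by powers of $\rho^{-1}$, since $\|\alpha\|_{L^2}$ is constant. By (\ref{eq-potential}) and (\ref{eq-green}) we have $\|\nabla\psi\|_{L^1}\leq CD$, so interior estimates bound $\nabla\psi$ too. In the displayed integral use the pointwise bound for $\alpha$ near $x$ and the $L^2$ bound elsewhere.
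\end{proof}

\begin{lem}\label{lem-irregular}
For $\rho\leq 1$ we have $\mu\{\Theta_\rho<1-\eps_0/4\}\leq CD^d\rho^c$.
\end{lem}

\begin{proof}
Put $\eps:=\eps_0/4$. We claim that there is $\gamma>0$, depending only on $d$, such that every ball $B(x,r)$ in a complete Ricci-flat $d$-manifold contains a ball of radius $\gamma r$, all of whose points $y$ satisfy
\[
b(y,\gamma r)\geq\min\{1-\eps,\,2b(x,r)\}.
\]
Otherwise take counterexamples $B(x_i,1)$ with $\gamma_i\rightarrow 0$, and pass to a pointed measured Gromov-Hausdorff limit. We use \cite[Theorems 2.1, 3.1 and 5.9]{CC-structure}.

If $b(x_i,1)$ is bounded below, the limit has a point near the base point with tangent cone $\RR^d$. By volume convergence there are a fixed $r'>0$ and points $y_i\in B(x_i,1/2)$ with $b(y_i,r')>1-\eps/2$. If $b(x_i,1)\rightarrow 0$, the limit has Hausdorff dimension at most $d-1$. Then some ball near the base point, of some radius $r'$, has renormalized limit measure greater than $4r'^d$. This gives points $y_i$ with $b(y_i,r')>3b(x_i,1)$. In both cases monotonicity shows that $B(y_i,\gamma_i)$ has the required property for large $i$. The claim follows.

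Take a system of dyadic cubes on the doubling space $X_e$ \cite[Theorem 11]{christ}. These are nested partitions, up to null sets. A cube $I$ of generation $j$ has diameter at most $C\gamma_0^j$ and contains a ball of radius $c\gamma_0^j$, where $\gamma_0<1$ and the constants depend only on $d$. Put $b_I:=\inf_{y\in I}b(y,\gamma_0^j)$. This number does not decrease when we pass to a descendant. In generation zero it is at least $cD^{-d}$.

By the claim there is $j_0$ such that each $I$ has a descendant $I'$, after $j_0$ generations, with $b_{I'}\geq\min\{1-\eps,2b_I\}$. By doubling, $\mu(I')\geq c\mu(I)$. Consider the sum of $\mu(I)/b_I$ over the cubes of generation $j$ with $b_I<1-\eps$. It drops by a fixed factor every $j_0$ generations, and it is at most $CD^d$ initially. The lemma follows, since $\Theta_\rho(y)\geq b(y,\rho)$.
\end{proof}

For a large number $Q$ put
\[
Q_t:=Q\exp\Big(\frac{t}{100(N+1)}\Big),\qquad L_t:=Q_t^{N+1}=L_0e^{t/100}.
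\]
Write $|\cdot|_t$ for the norm of $g_t$.

\begin{defi}\label{def-good}
A pair $(e,x)$, with $e\in\FF^\circ$ and $x\in X_e$, is {\em $Q$-good} if for all $0\leq t\leq t'$ we have $D(ea_t)\leq Q_t$, we have $\Theta_{1/Q_t}(x)\geq 1-\eps_0/2$ for the metric $g_t$, and
\begin{equation}\label{eq-distortion}
|\xi|_t\leq L_{t'}e^{(t'-t)/2}|\xi|_{t'}\qquad\mbox{for }\xi\in T_xX_e.
\end{equation}
\end{defi}

\begin{lem}\label{lem-good}
Given $\eps>0$, there is $Q$ such that for every $e\in B\cap\FF^\circ$ the pair $(e\kappa,x)$ is $Q$-good outside a subset of $K\times X_e$ of measure $\eps$.
\end{lem}

\begin{proof}
Fix a small $c'>0$. By Lemma \ref{lem-diameter}, outside a set of $\kappa$ of measure $C\sum_jQ_j^{-c}$, we have $D(e\kappa a_t)\leq Q_j^{c'}$ for all integers $j\geq 0$ and $t\in[j,j+1]$. Fix such a $\kappa$. For $t\in[j,j+1]$ let $E_t$ be the set where $\Theta_{1/Q_j}<1-\eps_0/4$ for $g_t$. If $c'$ is small enough, Lemma \ref{lem-irregular} gives $\mu(E_t)\leq CQ_j^{-c}$. If $x\notin E_j$ and $\Theta_{1/Q_j}(x)$ falls below $1-\eps_0/2$ during $[j,j+1]$, then
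\[
\int_j^{j+1}1_{E_t}(x)\,|\partial_t\Theta_{1/Q_j}(x)|\,dt\geq\eps_0/4.
\]
By Cauchy-Schwarz and Lemma \ref{lem-local}(1), such points form a set of measure at most $CQ_j^{-c/2}$. This deals with the first two conditions.

When they hold, $|\alpha_t|(x)\leq Q_t^N$. Choose $O(Q_j^N)$ equally spaced times in each $[j,j+1]$, so that $g_t$ changes at $x$ by a factor of at most $2$ between consecutive times. There are at most $C(j+1)Q_j^{2N}$ pairs $t\leq t'$ of chosen times with $t'\in[j,j+1]$. For each pair, (\ref{eq-trace}) shows that $\tr_{\omega_{t'}}\omega_t\leq Q_j^{2N+1}e^{t'-t}$ outside a set of measure $CQ_j^{-2N-1}$. These inequalities imply (\ref{eq-distortion}) for large $Q$. The total measure discarded tends to zero as $Q\rightarrow\infty$.
\end{proof}

\section{Twistor sections through good points}\label{sec-sections}

The next lemma is in the spirit of Pesin's stable manifold theorem. The frames $eu_s^Ta_t$ and $ea_t$ approach each other at the rate $e^{-t}$. This beats the distortion $e^{t/2}$ in (\ref{eq-distortion}).

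\begin{lem}\label{lem-sections}
For large $Q$ there are $s_Q,C_Q>0$ with the following property. Let $e\in B$ be generic, let $(e,x)$ be $Q$-good, and let $T>0$ and $0\leq s\leq s_Q$. Let $x_s$ be the image of $x$ under $\tau_\theta:X_{ea_T}\rightarrow X_{ea_Tr_\theta}$. Then the background distance from $x$ to $x_s$ is at most $C_Qs$. Moreover, the metric of the frame $ea_Tr_\theta$ is comparable at $x_s$ to the background metric, with a constant depending only on $Q$ and $T$.
\end{lem}

\begin{proof}
{\em Step 1: distortion near $x$.} Fix a small constant $c_0$. Let $\gamma$ be a path from $x$ such that
\begin{equation}\label{eq-short}
{\rm length}_{g_\vartheta}(\gamma)\leq c_0L_0^{-2}e^{-\vartheta/2}\qquad\mbox{for }0\leq\vartheta\leq t_1.
\end{equation}
We claim that (\ref{eq-distortion}) holds along $\gamma$, for $t\leq t'\leq t_1$, with $2L_{t'}$ in place of $L_{t'}$.

The Lipschitz bound for $\Theta$ gives $\Theta_{1/Q_\vartheta}\geq 1-3\eps_0/4$ along $\gamma$, for the metric $g_\vartheta$. By Lemma \ref{lem-local}(2), the Levi-Civita connections satisfy $|\partial_\vartheta\nabla^\vartheta|_\vartheta\leq CL_\vartheta$ there. Suppose the claim holds on an initial segment of $\gamma$. Let $\xi$ be a $\nabla^{t'}$-parallel field along $\gamma$ with $|\xi|_{t'}=1$. On that segment
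\[
|\nabla^t_{\dot\gamma}\xi|_t\leq C\int_t^{t'}
\big(2L_\vartheta e^{(\vartheta-t)/2}\big)\,L_\vartheta\,|\dot\gamma|_\vartheta\,
\big(2L_{t'}e^{(t'-\vartheta)/2}\big)\,d\vartheta.
\]
By (\ref{eq-short}), the variation of $|\xi|_t$ along the segment is at most $Cc_0L_{t'}e^{(t'-t)/2}$. For small $c_0$ we get the estimate with $\frac32L_{t'}$. The claim follows by continuity.

{\em Step 2: interpolating trivializations.} For $0\leq t\leq T$ consider the generic frames
\[
e(t,s):=eu_s^Ta_t=ea_Tr_\theta a_{t-T}.
\]
The complex manifold $X_s$ attached to $e(t,s)$ and its form $\sigma$ do not depend on $t$. The velocity of $e(t,s)$ in $s$ is $2e^{-T}(\cosh(T-t)R+\sinh(T-t)S)$. Let $V_t$ be its lift from Lemma \ref{lem-lifts}, a vector field on the family $\{X_s\}$. Let $\phi_{t,s}:X_0\rightarrow X_s$ be its flow. Then $x_s=\phi_{T,s}(x)$. In terms of the metric and forms attached to $e(t,s)$,
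\[
\Lie_{V_t}\sigma=2e^{-T}\big(\cosh(T-t)\omega+\sinh(T-t)\alpha\big).
\]
Differentiate in $t$ and use (\ref{eq-potential}). The field $\partial_tV_t$ is vertical, and
\[
d\iota_{\partial_tV_t}\sigma=2e^{-T}\sinh(T-t)\,i\partial\bar\partial\psi.
\]
A $(1,0)$-form on $X_s$ is determined by its differential, so $\iota_{\partial_tV_t}\sigma$ is the corresponding multiple of $\partial\psi$. Therefore
\begin{equation}\label{eq-variation}
|\partial_tV_t|\leq Ce^{-t}|\nabla\psi|,\qquad|\Lie_{V_t}g|\leq Ce^{-t}|\alpha|.
\end{equation}

Define a vector field on $X_0$ by
\[
W_t:=\int_0^s\phi_{t,s'}^*(\partial_tV_t)\,ds'.
\]
Suppose $y\in X_0$ satisfies $\Theta_{1/Q_t}(y)\geq 1-3\eps_0/4$ for $g_t$. We have $D(e(t,s'))\leq Q_t^2$, by Lemma \ref{lem-diameter}(1). By Lemma \ref{lem-local}(2), the function $\Theta_{1/Q_t}$ changes along $s'\mapsto\phi_{t,s'}(y)$ at a rate of at most $Ce^{-t}L_t\leq CL_0$, as long as it is at least $1-\eps_0$. For small $s_Q$ it thus stays above $1-\eps_0$. By (\ref{eq-variation}), the derivative of $\phi_{t,s'}$ at $y$ then changes lengths by a factor of at most $2$, and
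\begin{equation}\label{eq-W}
|W_t(y)|_t\leq Cse^{-t}L_t.
\end{equation}

{\em Step 3: summation.} Put $y(t):=\phi_{t,s}^{-1}(x_s)$. Then $y(T)=x$ and $\dot{y}=-W_t(y)$. We claim that for every $t_1\in[0,T]$ the path $y|_{[t_1,T]}$ satisfies (\ref{eq-short}). Suppose this holds for all $t_1\geq t$. Then Step 1 and (\ref{eq-W}) apply at $y(t')$, for each $t'\geq t$. For $\vartheta\leq t$ we get
\[
{\rm length}_{g_\vartheta}(y|_{[t,T]})\leq\int_t^T2L_{t'}e^{(t'-\vartheta)/2}\cdot Cse^{-t'}L_{t'}\,dt'
\leq CL_0^2se^{-\vartheta/2}.
\]
For small $s_Q$ this is half the bound in (\ref{eq-short}) or less. The claim follows by continuity.

In particular, the $g_0$-distance from $x$ to $y(0)$ is at most $CL_0^2s$. The frames $e(0,s)$ lie in $B'$, so $V_0$ is uniformly bounded. Since $x_s=\phi_{0,s}(y(0))$, the first assertion follows. For each $t$ we also have $x_s=\phi_{t,s}(y(t))$. So Step 2 shows that $|\alpha|\leq L_t$ at $x_s$, for the frame $e(t,s)$. Integration over $t\in[0,T]$ gives the second assertion.
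\end{proof}

For a K\"{a}hler frame $e$ let $\varrho_e$ be the probability measure on $\PP(TX_e)$ which projects to $\mu$ and whose conditional measures are the Fubini-Study measures of $g_e$.

\begin{lem}\label{lem-directions}
Let $\varphi$ be a smooth function on $\PP(T_\pi)|_U$ and let $\eps>0$. There is $s_0>0$ such that for all $e\in B\cap\FF^\circ$, $T>0$ and $0\leq s\leq s_0$,
\[
\int_K\big|\varrho_{e\kappa a_Tr_\theta}(\varphi)-\varrho_{e\kappa a_T}(\varphi)\big|\,d\kappa\leq\eps.
\]
\end{lem}

\begin{proof}
It suffices to obtain the bound $C\eps$. Choose $Q$ as in Lemma \ref{lem-good}, and fix $\kappa$. Let $\zeta$ be the usual affine coordinate on the twistor line of $e\kappa a_T$, and put $z:=e^T\zeta$. The path $e\kappa a_Tr_\theta$ is the ray $z=e^T\tan(\theta/2)$, on which $z$ is comparable to $s$. The other rays are obtained by rotating the frame by $SO(2)$. This rotation preserves $Q$-goodness, and all but countably many rotated frames are generic.

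Let ${\mathbb D}$ be a small disc about $z=0$, whose radius depends only on $Q$. Away from a closed countable subset $J$ of ${\mathbb D}$ the twistor line lies in $U$. Indeed, its periods lie in the image of $U$, and only countably many of its fibers have non-zero Picard group.

Cover $\X$ over $m(B')$ by finitely many holomorphic charts, with fiber coordinates $w$. Let $(e\kappa,x)$ be $Q$-good. By Lemma \ref{lem-sections} and continuity, the twistor section through $x$ stays in one chart over ${\mathbb D}\setminus J$. There it is a holomorphic function $w(z,x)$, with $|w(z,x)-w(0,x)|\leq C_Q|z|$.

Let $\Psi(z)$ be the complex linear part of the derivative of $w(z,x)$ in $x$. It is holomorphic in $z$, and $\Psi(0)$ is the identity. The hyperk\"{a}hler structure decomposes the complexified tangent space at $x$ as $E\otimes\CC^2$, with $T^{1,0}_z=E\otimes l_z$ for a line $l_z$. The map $\Psi(z)$ is the projection from $T^{1,0}_0$ to $T^{1,0}_z$, and it acts only on the second factor. So it is conformal for the hyperk\"{a}hler metric, with factor close to $1$, and it respects the Fubini-Study measures. By the second assertion of Lemma \ref{lem-sections}, $\Psi$ and $\Psi^{-1}$ are bounded. They therefore extend holomorphically across $J$.

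Write $\partial_zw=V(z,w)$, where $V$ is the twistor lift of $\partial_z$. The chain rule expresses $\partial_z\Psi$ as the sum of $(\partial_wV)\Psi$ and the composition
\[
T^{1,0}_0\longrightarrow T^{0,1}_z\stackrel{\bar\partial V}{\longrightarrow}T^{1,0}_z.
\]
The tensor $\bar\partial V$ is, up to a constant, a component of the derivative of the complex structure along the twistor line. So it also acts only on the factor $\CC^2$, and the composition is a scalar multiple of $\Psi$. Thus the trace-free part $P(z)$ of $(\partial_z\Psi)\Psi^{-1}$ is holomorphic on ${\mathbb D}$, and it equals the trace-free part of $\partial_wV$ along the section.

The K\"{a}hler classes of the twistor family have norm at most $Ce^T$, and $\partial_z=e^{-T}\partial_\zeta$. So Lemma \ref{lem-velocity} bounds $V$ and $\bar\partial V$ in $L^1$ on almost every fiber, independently of $T$. By the Calder\'{o}n-Zygmund inequality, $\partial_wV$ is bounded in weak $L^1$ on slightly smaller charts. Hence $|\partial_wV|^{1/2}$ has bounded integral. The twistor trivialization preserves $\mu$. So, outside a set of good points $x$ of measure $\eps$, the mean of $|P|^{1/2}$ over ${\mathbb D}$ is at most $C/\eps$.

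The function $|P|^{1/2}$ is subharmonic. Hence $|P|\leq C\eps^{-2}$ on the disc of half the radius. For small $z$ the projective transformation defined by $\Psi(z)$ is then within $C\eps^{-2}|z|$ of the identity. The Fubini-Study averages of $\varphi$ over $x$ and over $x_s$ thus differ by at most $C(C_Q+\eps^{-2})s$. The excluded pairs $(\kappa,x)$ have measure at most $2\eps$, and the lemma follows.
\end{proof}

\section{Positivity of the Lyapunov exponent}\label{sec-exponent}

We use the invariance principle of Ledrappier \cite{ledrappier} in the following form (see also \cite[Theorem B]{avila-viana}). Consider independent identically distributed random transformations which preserve a probability measure $\nu$, and a linear cocycle over them such that the logarithms of its norm and of the norm of its inverse are integrable. If all Lyapunov exponents are equal, then every stationary measure on the projective bundle which projects to $\nu$ is invariant under almost every transformation.

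\begin{proof}[{\bf Proof of Theorem \ref{thm-exponent}}]
The spaces $T_xX_e$, with the norms $g_e$, define a linear cocycle over the action of $H$ on $\Y_1$. Let $\chi_t(x)$ be the largest eigenvalue of $\omega_t$ with respect to $\omega_0$. The smallest is $\chi_t(x)^{-1}$, since both metrics are hyperk\"{a}hler with the same form $\sigma$. We have
\begin{equation}\label{eq-upper}
\log\chi_t(x)\leq\int_0^t\|\alpha_\vartheta(x)\|_{\rm op}\,d\vartheta,
\end{equation}
and $\|\alpha\|_{\rm op}$ lies in $L^2(\nu)$. By Theorem \ref{thm-mixing} and the subadditive ergodic theorem, $(2t)^{-1}\log\chi_t$ converges almost everywhere and in $L^1$ to a constant $\lambda\geq 0$. Jensen's inequality and (\ref{eq-trace}) give $\lambda\leq 1/2$.

For $K3$ surfaces $\|\alpha\|_{\rm op}^2=|\alpha|^2/2$ has mean $1$. If $\lambda=1/2$, then (\ref{eq-upper}) and Cauchy-Schwarz force $|\alpha|$ to be constant on $\W_1$. Evaluation at a point would then embed the $19$-dimensional space of anti-self-dual harmonic forms in a space of dimension $3$. So $\lambda<1/2$ in this case.

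It remains to show that $\lambda\neq 0$. Assume that $\lambda=0$. Choose a sequence $T_i\rightarrow\infty$ along which the families of measures
\[
e\mapsto\frac{1}{T_i}\int_0^{T_i}\varrho_{ea_T}\,dT
\]
converge to a measurable family $\bar\varrho_e$. Convergence means weak-$*$ convergence in $L^\infty$, after evaluation on test functions. The limit is $\tG_0$-invariant, and $\bar\varrho_e$ is a probability measure on $\PP(TX_e)$ which projects to $\mu$.

Let $H_\infty\subset H$ be the stabilizer of the line of $e_1+e_4$. We claim that $\bar\varrho_{eh}=\bar\varrho_e$ almost everywhere, for $h\in SO(2)\times H_\infty$. This is clear for the elements of $K$ which commute with $a_t$, and it holds for $a_t$ because of the averaging. If $h\in H_\infty$ is unipotent, then $eha_T=ea_Th_T$ with $h_T\rightarrow 1$. The total variation distance between $\varrho_{eh_T}$ and $\varrho_e$ tends to zero in $L^1(\tG_0\backslash\FF)$, by dominated convergence. The claim follows, since $a_T$ preserves Haar measure.

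Put $\beta_e:=\int_K\bar\varrho_{e\kappa}\,d\kappa$. For a fixed test function $\varphi$, the function $h\mapsto\beta_{eh}(\varphi)$ is the Poisson integral of the function $h\mapsto\bar\varrho_{eh}(\varphi)$ on the sphere $H/H_\infty$. Take a random walk on $H$ whose steps have a smooth, symmetric, compactly supported density which is bi-invariant under $SO(b-3)$. By the mean value property, $\beta$ defines a stationary measure on the projective bundle over $\Y_1$.

A product of $j$ steps has the form $\kappa a_t\kappa'$ with $0\leq t\leq Cj$. The mean logarithm of its norm in the cocycle is thus $o(j)$. So all exponents of the walk vanish. By the invariance principle, $\beta$ is $H$-invariant. The Poisson integrals above are therefore constant, and so are their boundary functions. We conclude that $\bar\varrho_e=\beta_e$ almost everywhere, and that this measure depends only on $m(e)$.

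We now verify the hypothesis of Lemma \ref{lem-continuity}. Put $F^T(e):=\varrho_{ea_T}(\varphi)$ and $F(e):=\beta_e(\varphi)$. Let $B''$ be a $K$-invariant Borel subset of $B$. For $s\leq s_0$, Lemma \ref{lem-directions} gives
\[
\int_{B''}|F^T(eu_s^T)-F^T(e)|\,de\leq\eps\,\vol(B'').
\]
By (\ref{eq-limit}), the averages over $T\in[0,T_i]$ of $F^T(eu_s^T)-F^T(e)$ converge weakly to $F(eu_s)-F(e)$. The $L^1$ norm is convex and weakly lower semicontinuous, so the limit satisfies the same inequality. Since $B''$ is arbitrary, the hypothesis holds.

We obtain a weakly continuous $\tG_0$-invariant family of probability measures on the spaces $\PP(TX_m)$, $m\in\fM$. By continuity each of them projects to $\mu$. This contradicts Lemma \ref{lem-special}(2).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor-currents}}]
For almost every frame, Theorem \ref{thm-exponent} holds at almost every point, and by recurrence $D(ea_t)$ is bounded along some sequence $t_i\rightarrow\infty$. Let $\eta_\pm$ be closed positive currents in the nef classes $e_1\pm e_4$. Write
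\[
\tfrac12(e^t\eta_++e^{-t}\eta_-)=\omega_t+i\partial\bar\partial\phi_t,\qquad\int\phi_t\,d\mu=0.
\]
The measure $\tr_{\omega_t}(i\partial\bar\partial\phi_t)$ has bounded total variation. So $\phi_{t_i}$ is bounded in $L^1$, by (\ref{eq-green}). If $\eta_+$ vanishes on a ball, integration against a cutoff function shows that $\tr_{\omega_0}\omega_{t_i}$ has bounded integral over a smaller ball. This contradicts $\lambda>0$, by Fatou's lemma.

Let $\eta$ be the absolutely continuous part of $\eta_+$. Then $\int\tr_{\omega_t}\eta\,d\mu\leq 2ne^{-t}$ and $\tr_{\omega_0}\eta\leq\chi_t\,\tr_{\omega_t}\eta$. On a $K3$ surface $e^{-t}\chi_t\rightarrow 0$ almost everywhere, so $\eta=0$.
\end{proof}

\begin{rem}
In dimension greater than two we have shown only that the top exponent is positive. Our results concern the volume. They do not classify singular invariant measures on $\Y_k$. Nor do they decide whether an individual automorphism of positive entropy has a positive exponent with respect to $\mu$, an open problem recalled in \cite{CD}. Such automorphisms correspond to closed geodesics in the base, which form a null set.
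\end{rem}

\end{document}
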